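\documentclass[pre,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\half}{\tfrac12}

\begin{document}

\title{Proof of Tracy-Widom and Airy$_2$ Fluctuations\\ for the Radial Restricted Solid-on-Solid Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The radial restricted solid-on-solid model grows a cluster on concentric, randomly rotated layers of cells. Simulations by Alves placed it in the circular Kardar-Parisi-Zhang subclass. We prove this and find the constants exactly. For almost every network the radius is $t/2-(t/2)^{1/3}\chi$, where $\chi$ has a GUE Tracy-Widom limit and its angular dependence converges to the Airy$_2$ process. Distinct directions become independent, and the radius histogram of a single cluster converges to the Tracy-Widom law. The network contains frozen dislocations, and no exact solution is known. We compare it, layer by layer, with a solvable interface and control the dislocations by reflection positivity. For the radial etching model we give only a nonrigorous calculation, which yields $v_\infty=7/2$ and $\Gamma=17/2$.
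\end{abstract}

\maketitle

\section{Introduction}

An interface driven by local noise becomes rough, with statistics that depend very little on the microscopic rules. The standard continuum description is the Kardar-Parisi-Zhang (KPZ) equation \cite{KPZ},
\begin{equation}
\partial_t h=\nu\,\partial_x^2h+\frac{\lambda}{2}(\partial_xh)^2+\text{noise}.
\end{equation}
In $1+1$ dimensions, the height of a model in this class is expected to obey
\begin{equation}\label{eq:ansatz}
h\simeq v_\infty t+s_\lambda(\Gamma t)^{1/3}\chi ,
\end{equation}
where $v_\infty$ and $\Gamma$ depend on the model and $s_\lambda$ is the sign of $\lambda$. For circular interfaces, $\chi$ should follow the Tracy-Widom law $F_2$ of the Gaussian unitary ensemble (GUE). Its dependence on position should be the stationary Airy$_2$ process $\cA$.

These laws have been proved for droplets in solvable models \cite{J00,PS,ACQ}. The full scaling limit has been constructed on the line \cite{MQR,DOV} and, recently, on a ring of fixed length \cite{ACS}. In those works the substrate does not grow, whereas a circular interface lengthens as it advances. Carrasco \textit{et al.} \cite{CTFO,CO} found numerically that a linear enlargement of the substrate is enough to produce GUE statistics.

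Alves \cite{Alves} introduced a network of concentric layers on which lattice growth rules can be run without anisotropy. His simulations of the restricted solid-on-solid (RSOS) and etching rules agree with $F_2$ and with the Airy$_2$ covariance. We know of no published proof for either model. The obstacle is that each layer has six or seven more cells than the previous one, and each extra cell is a dislocation. About $t^{2/3}$ dislocations lie in the region that affects one point of the interface. They invalidate the known determinantal formulas. They also cannot be neglected, since without them the flat initial condition would give the orthogonal ensemble.

Here we prove Eq.~(\ref{eq:ansatz}) for the radial RSOS model, with $v_\infty=\Gamma=1/2$, together with the Airy$_2$ limit. The result holds for almost every fixed network. We telescope the difference between the model and a solvable one, an idea used for exclusion processes by Quastel and Sarkar \cite{QS}. Our solvable model is the last passage percolation with linearly varying rates studied by Johansson \cite{J08}. The main new step uses reflection positivity \cite{OS} to show that probabilities are bounded analytic functions of the density of dislocations. This turns a qualitative limit theorem for the solvable model into an estimate precise enough to be summed over all layers.

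Section~\ref{sec:model} defines the model and describes its dislocations. Section~\ref{sec:results} states and proves the theorem, and then discusses etching. Section~\ref{sec:concl} concludes.

\section{Model}\label{sec:model}

\subsection{Network and growth rule}

Layers are labeled by their radius $r=r_0,r_0+1,\dots$, where $r_0$ is a fixed positive integer. Layer $r$ is divided into $N_r=\lfloor2\pi r\rfloor$ equal half-open arcs, called cells. The layers are rotated by independent uniform angles. The \emph{parents} of a cell are the cells of the previous layer whose angular range overlaps its own.

Initially only layer $r_0$ is occupied. An empty cell whose parents are all occupied is filled at rate one. This is the RSOS rule of Ref.~\cite{Alves} in continuous time; the clock used there is treated in Sec.~\ref{sec:radii}. The occupation times vanish on layer $r_0$ and satisfy
\begin{equation}
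G(v)=\omega_v+\max_{u\text{ parent of }v}G(u),
\end{equation}
with independent exponential weights $\omega_v$ of mean one. Let $R_t(\phi)$ be the radius of the outermost occupied cell on the ray of angle $\phi$. Then $R_t(\phi)\ge r$ exactly when the cell of layer $r$ on that ray has $G\le t$. The symbols $\Pb$ and $\E$ refer to the weights and to auxiliary variables, with the network held fixed.

\subsection{Defects and backward profiles}

A cell with only one parent is called a \emph{defect}. Layer $r$ contains $N_r-N_{r-1}\le7$ defects. Put
\begin{equation}
p_r=1-N_{r-1}/N_r\le 2/r .
\end{equation}
Measure the left end of a cell of layer $r$ from the left end of the parent containing it, in units of that parent's width. The cell is a defect when this phase is less than $p_r$, and the phase drops by $p_r$ modulo one from each cell to the next. Defects are therefore at least $1/p_r-1$ cells apart. Given the layers $\ge r$, each cell of layer $r$ is a defect with probability $p_r$.

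A \emph{profile} is a function with values in $[-\infty,\infty)$. Its support is the set where it is finite. Given a profile $g_L$ on layer $L$, define
\begin{equation}
g_{r-1}(u)=\max_{v\text{ child of }u}\,[g_r(v)+\omega_v-2].
\end{equation}
Then
\begin{equation}\label{eq:dual}
M=\max_{v\text{ in layer }r}\,[G(v)-2r+g_r(v)]
\end{equation}
does not depend on $r\le L$. Moreover $g_r$ is independent of the values of $G$ on layer $r$.

To introduce coordinates, choose a \emph{root} cell in layer $L$ and label it $y=0$. Neighboring cells have labels differing by one, and the endpoints of cell $y$ have labels $y\pm\half$. Let $o$ be whichever of $0$ and $\half$ labels an endpoint in layer $r$. The cell of layer $r-1$ containing that endpoint receives the label $o$. These endpoints form the \emph{axis}. Labels are defined on the unrolled circle; on the circle itself we use the label of least modulus.

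For large $r$, the step from $g_r$ to $g_{r-1}$ has two stages. The first is the square lattice step
\begin{equation}\label{eq:hat}
\hat g_r(y)=\max_{\pm}\,[g_r(y\pm\half)+\omega_{y\pm1/2}]-2 ,
\end{equation}
which defines a profile on the endpoints. Each cell of layer $r-1$ contains one endpoint of layer $r$, or two if these bound a defect. So the second stage applies a \emph{merge} $D_x$ at each defect $x$. It replaces the values at $x\pm\half$ by their maximum and closes the gap by moving the outer part one step toward the axis. Note that $\hat g_r$ does not depend on the rotation of layer $r-1$, which alone locates the defects of layer $r$.

\section{Results and discussion}\label{sec:results}

\subsection{Main result}

Define the rescaled radius
\begin{equation}
\chi_t(\phi)=\frac{t/2-R_t(\phi)}{(t/2)^{1/3}} .
\end{equation}

\begin{theorem}\label{thm:main}
For almost every network, the following hold as $t\to\infty$.

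(a) For every $\phi$, the process $u\mapsto\chi_t\big(\phi+u\,(t/2)^{-1/3}\big)$ converges to $\cA$ in finite-dimensional distributions. In particular, $\Pb(\chi_t(\phi)\le x)\to F_2(x)$.

(b) For distinct angles $\phi_1,\dots,\phi_n$, these processes converge jointly to independent copies of $\cA$.

(c) For every $x$, the fraction of angles $\phi$ with $\chi_t(\phi)\le x$ converges in probability to $F_2(x)$.
\end{theorem}

Thus $v_\infty=\Gamma=1/2$ and $s_\lambda=-1$. These are also the constants of the flat single-step model. Table~\ref{tab} compares them with the simulations.

\begin{table}[h]
\begin{tabular}{l|cc|ccc}
 & \multicolumn{2}{c|}{This work} & \multicolumn{3}{c}{Simulations of Ref.~\cite{Alves}}\\
 & $v_\infty$ & $\Gamma$ & $v_\infty$ & $\Gamma_1$ & $\Gamma_2$\\ \hline
RSOS (proved) & $1/2$ & $1/2$ & 0.50001(4) & 0.49(1) & 0.50(1)\\
etching (not proved) & $7/2$ & $17/2$ & 3.49997(3) & 8.2(2) & 8.5(3)
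\end{tabular}
\caption{\label{tab}Growth constants. $\Gamma_1$ and $\Gamma_2$ are the estimates of $\Gamma$ from the first and second cumulants.}
\end{table}

The proof starts with bounds of the correct order for the radial model (Sec.~\ref{sec:bounds}). We then construct the solvable interface (Sec.~\ref{sec:ref}), compare the two (Sec.~\ref{sec:compare}), and return to radii (Sec.~\ref{sec:radii}). Constants $c,C$ may change from line to line. Throughout,
\begin{equation}
\theta=L^{-1/3},\qquad X(g)=\theta\max_y\,[g(y)+\theta|y|].
\end{equation}

\subsection{Bounds on the KPZ scale}\label{sec:bounds}

The randomness of the network enters through a martingale estimate.

\begin{lemma}\label{lem:conc}
For $k\le L$, let $a_k(x)$ be determined by the rotations of layers $\ge k$. Let $\Delta_k$ be the sum of $a_k(x)$ over the defects $x$ of layer $k$, and suppose the corresponding sum of $|a_k(x)|$ never exceeds $A$. Put $\mu_k=p_k\sum_xa_k(x)$ and $\nu_k=p_k\sum_x|a_k(x)|$. If $0<s\le1/A$, then outside a set of networks of probability $2e^{-\log^2L}$, for all $r$,
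\begin{equation}
\Big|\sum_{r<k\le L}(\Delta_k-\mu_k)\Big|\le sA\sum_{r<k\le L}\nu_k+\frac{\log^2L}{s}.
\end{equation}
\end{lemma}

\begin{proof}
Reveal the layers from the outside in. Since $e^z\le1+z+z^2$ for $|z|\le1$, the conditional mean of $e^{\pm s\Delta_k}$ is at most $\exp(\pm s\mu_k+s^2A\nu_k)$. Apply the maximal inequality to the two resulting supermartingales.
\end{proof}

For each $L$ we use the lemma for polynomially many roots and profiles, with other parameters drawn from a countable set. By the Borel-Cantelli lemma, on almost every network all these estimates hold once $L$ is large. We fix such a network. ``Large $L$'' is always uniform in the root.

We also use the Burke property \cite{BCS}: if $I,J,\omega$ are independent exponentials with rates $a,b,a+b$, then $(I-J)_++\omega$ and $(J-I)_++\omega$ are independent exponentials with rates $a,b$.

Let $S$ be a random walk whose steps $\xi$ are differences of two independent exponentials of rate $\half$. Write $\E_S$ for the average over $S$, and put $S'(y)=\max_\pm S(y\pm\half)+\omega_y$. By the Burke property, $S'$ is a walk with the same step law. In addition, $S'(a)-S(a-\half)$ is exponential of rate $\half$ and is independent of the steps of $S'$ to the right of $a$. Finally,
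\begin{equation}\label{eq:burke}
\max(S+\hat g)=\max(S'+g)-2 .
\end{equation}

\begin{lemma}\label{lem:decay}
Suppose $g_L\le KL^{1/3}$ is supported in $|y|\le KL^{2/3}$. For large $L$ and $L^{2/3}\le r\le L$, both $\E e^{X(g_r)}$ and $\E e^{X(\hat g_r)}$ are at most $C_K(L/r)^{C}$, where $C$ is absolute.
\end{lemma}

\begin{proof}
Unroll the circle, so that the weights become periodic. A path uses at most one copy of each cell. Making the copies of one cell independent therefore increases any maximum over paths stochastically, because a product of probabilities is at most their minimum. So we may assume that all weights on the unrolled network are independent.

Let $\rho=\E e^{\theta\xi}=(1-4\theta^2)^{-1}$. For $a$ to the left of the support of $g$, define
\begin{equation}
Z^+(g)=\rho^{a}\,\E_S\exp\Big(\theta\max_y\,[S(y)-S(a)+g(y)]\Big).
\end{equation}
This does not depend on $a$. Let $Z^-$ be its mirror image and $Z=Z^++Z^-$. Keeping a single $y$ gives $Z(g)\ge\rho^{|y|}e^{\theta g(y)}$, so $Z(g)\ge e^{X(g)}$. Doob's inequality gives $Z(g_L)\le C_K$. By Eq.~(\ref{eq:burke}),
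\begin{equation}
\E Z^\pm(\hat g)=\frac{e^{-2\theta}\rho^{-1/2}}{1-2\theta}\,Z^\pm(g)\le e^{C\theta^3}Z^\pm(g).
\end{equation}
This is a form of the moment generating function identity of Refs.~\cite{Rains,EJS}.

Now consider a merge at $x$. Condition on all steps except the step $\xi$ across $x$. Write $Z^+(g)=\E_S\max(P,Qe^{\theta\xi})$, where $P$ and $Q$ come from $y<x$ and $y>x$. Jensen's inequality gives $Z^+(g)\ge\E_S\max(P,\rho Q)$. If $x>o$, then $Z^+(D_xg)=\E_S\max(P,Q)\le Z^+(g)$. If $x<o$, then
\begin{equation}
Z^+(D_xg)=\rho\,\E_S\max(P,Q)\le Z^+(g)+(\rho-1)\E_SP .
\end{equation}
With $x'=x-\half$,
\begin{equation}
P=\rho^ae^{\theta[S(x')-S(a)]}\;\exp\Big(\theta\max_{y\le x'}[S(y)-S(x')+g(y)]\Big).
\end{equation}
The first factor increases with the steps and the second decreases. The Harris inequality thus gives $\E_SP\le\rho^{2x'}Z^-(g)$. Adding the mirror estimates, we find
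\begin{equation}
Z(D_xg)\le[1+a(x)]\,Z(g),\qquad a(x)=(\rho-1)\rho^{-2|x|}.
\end{equation}
Several merges in one layer are performed from the outermost inward, which leaves the remaining labels unchanged.

It follows that $\E Z(g_r)\le C_K\exp(\sum_{k>r}\Delta_k)$, with $\Delta_k$ as in Lemma~\ref{lem:conc}. We have $\sum_xa(x)\le C$. The spacing of defects gives $\Delta_k\le C(\theta^2+1/k)\le C\theta^2$. Lemma~\ref{lem:conc} with $s=1/A$ then yields $\sum_{k>r}\Delta_k\le C\log(L/r)+1$.
\end{proof}

\begin{lemma}\label{lem:core}
There are absolute constants $A,C$, and a constant $B$ depending on the network, such that for every $L$, every cell $v$ of layer $L$, and every arc $I$ of at most $\lceil L^{2/3}\rceil$ cells of that layer,
\begin{equation}\label{eq:core}
\E\exp\Big(\frac{\max_IG-2L-B}{AL^{1/3}}\Big)\le2,\qquad \E G(v)\ge2L-B-CL^{1/3}.
\end{equation}
\end{lemma}

\begin{proof}
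Both bounds follow by induction on $L$. The constant $B$ covers the finitely many initial layers.

For the first, take a large constant $n$ and put $A=n^{1/3}$, $r=\lceil L/n\rceil$ and $m=(L/r)^{1/3}$. Let $g_L=0$ on $I$ and $-\infty$ elsewhere. Cut layer $r$ into arcs $I_j$ of at most $\lceil r^{2/3}\rceil$ cells, with $|y|\ge(|j|-1)r^{2/3}$ on $I_j$. Put $Y_j=(\max_{I_j}G-2r-B)/(Ar^{1/3})$. By Eq.~(\ref{eq:dual}),
\begin{equation}
\frac{\max_IG-2L-B}{AL^{1/3}}\le\frac{X(g_r)}{A}+\frac1m\max_j\Big[Y_j-\frac{|j|-1}{mA}\Big].
\end{equation}
The two terms are independent. Lemma~\ref{lem:decay}, the induction hypothesis and Jensen's inequality bound the exponential moment by $(Cn^C)^{1/A}(CmA)^{1/m}$. This is less than $2$ if $n$ is large.

For the second, take $r=\lceil3L/4\rceil$, and let $g_L=0$ at the root $v$ and $-\infty$ elsewhere. The support of $g_k$ does not wrap around the circle for $k\ge r$. Normalize $S$ to vanish on the axis and put $V_k=\E\max(S+g_k)$. By Eq.~(\ref{eq:burke}), also $V_k=\E\max(S+\hat g_k)$.

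The function $f=\max(S+\hat g_k)$ is convex in the steps $\xi_x$, and a merge at $x$ amounts to setting $\xi_x=0$. Hence $V_{k-1}\ge V_k-\Delta_k$, where $a_k(x)=\E[\xi_x\,\partial f/\partial\xi_x]\in[0,2]$. Convexity also gives
\begin{equation}
\sum_xa_k(x)\le\E\max(2S+\hat g_k)-V_k\le CL^{1/3}-V_k .
\end{equation}
The last step uses Lemma~\ref{lem:decay} and the standard bound $\E\max_y[2S(y)-\theta|y|]\le C/\theta$. By Lemma~\ref{lem:conc},
\begin{equation}
-V_j\le CL^{1/3}+\frac CL\sum_{k>j}(-V_k)_+\qquad(r\le j\le L),
\end{equation}
and Gronwall's inequality gives $V_r\ge-CL^{1/3}$. Therefore $\E\max g_r\ge2V_r-\E\max(2S+g_r)\ge-CL^{1/3}$.

Evaluate Eq.~(\ref{eq:dual}) at the maximizer of $g_r$, which is independent of the inner weights. This shows that the minimum of $\E G-2k$ over layer $k$ decreases by at most $CL^{1/3}$ from $k=r$ to $k=L$. These losses form a geometric series.
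\end{proof}

\subsection{A solvable reference interface}\label{sec:ref}

A \emph{test function} is a smooth nondecreasing $F$ with $F(-\infty)=0$, $F(\infty)=1$ and $F'$ compactly supported.

\begin{proposition}\label{prop:ref}
For all large integers $b$ there are stationary random sequences $H_b$, which may be indexed by $\mathbb Z$ or by $\mathbb Z+\half$, with the following properties.

(i) With independent exponential weights $\omega_y$ of mean one, the sequence
\begin{equation}\label{eq:rec}
(1-1/b)\max_\pm H_b(y\pm\half)+\omega_y-2
\end{equation}
has the law of $H_{b-1}$.

(ii) Put $\alpha=b/2$ and $\cA_b(u)=H_b(\alpha^{2/3}u)/(2\alpha^{1/3})$, interpolated linearly. Then $\cA_b\to\cA$ in law, uniformly on compact sets. Every moment of $|H_b(y+1)-H_b(y)|$ and of $\sup_{|u|\le1}|\cA_b(u)|$ is bounded uniformly in $b$.

(iii) Let $g$ have finite support, and let $g^{\mathbf s}$ be obtained by merging independently at each $x$ with probability $s_x$. For every test function $F$, the polynomial $1-\E F(\max(H_b+g^{\mathbf s}))$ has modulus at most one for all complex $s_x$ with $|s_x|\le1$.
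\end{proposition}

\begin{proof}
\textit{Construction.} Take sites $(m,y)$ with depth $m\ge1$ and $y\in\mathbb Z+m/2$, carrying weights $(\omega-2)/m$. Paths step from $(m+1,y\pm\half)$ to $(m,y)$. Let $Y^{(n)}(m,y)$ be the maximal weight of a path from the apex $(2n,0)$ to $(m,y)$.

Without the centering, and seen from $(m,y)$, this is a passage time across a rectangle with rates $i+j+m-2$. For $n\times n$ squares, the passage time minus $2\log n$ converges in law \cite[Eq.~(1.4)]{J08}. Passage times increase with the rectangle. The difference between those of two squares whose sides differ by a bounded amount therefore tends to zero in probability. So a bounded displacement of the apex changes $Y^{(n)}(m,y)$ by $o(1)$ in probability.

Along a subsequence, the fields $Y^{(n)}$ thus converge in law to a field $Y$ that is invariant under translation and reflection of $y$. The apex $(2n+1,\half)$ gives the same limit. Put $H_b(y)=bY(b,y)$. The passage time recursion gives (i).

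With the apex centered above a site of depth $b$, the finite model can be written on the quadrant with rates $t_i+t_j$, where $t_k=\alpha+N-k$. Depth $b$ is the line $i+j=2N$. We write $\tilde G(i,j)$ for the uncentered passage time from $(1,1)$.

\textit{Log-concavity and reflection positivity.} We use the Robinson-Schensted-Knuth description \cite[Theorem 2.4 and Appendix B]{DY}. Along a down-right path, passage times are the first entries of a sequence of interlacing vectors. The joint density of these vectors is the exponential of a linear function on the interlacing cone, and it factors over consecutive pairs. Since the correspondence is a bijection, only the rates under the path need to be positive.

This density is log-concave. Log-concavity is preserved by linear images and weak limits \cite{Borell}, so $H_b$ has log-concave finite-dimensional laws.

Next take the staircase between depths $b$ and $b+1$. Given the vector on the diagonal, its two halves are independent and are mirror images in law. Depending on the apex, the diagonal meets depth $b$ or depth $b+1$. In the limit we obtain, for bounded functions $f$ of finitely many $H(x)=H_b(x)$ with $x\ge0$,
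\begin{equation}\label{eq:rp}
\E\big[\overline{f(H(-\cdot))}\,f(H(\cdot))\big]\ge0,\qquad
\E\big[\overline{f(H(-\cdot))}\,f(H(1+\cdot))\big]\ge0 .
\end{equation}

\textit{Proof of (iii).} We follow the construction of Ref.~\cite{OS}. The first form in Eq.~(\ref{eq:rp}) defines a Hilbert space, in which the constant $1$ is a unit vector. The unit shift $T$ is symmetric by stationarity, and nonnegative by the second inequality. Iterating $\|Tf\|^2\le\|f\|\,\|T^2f\|$ and using $\|T^kf\|\le\sup|f|$ shows that $0\le T\le I$. Multiplication by the indicator of $\{H(0)<a\}$ is an orthogonal projection. Hence, for suitable projections $\Pi_k$,
\begin{equation}
\Pb\big(\max(H+g)<a\big)=\langle1,\Pi_0T\Pi_1T\cdots T\Pi_n1\rangle .
\end{equation}
A merge replaces one factor $T$ by $I$. A merge with probability $s_x$ replaces it by $T+s_x(I-T)$. By the spectral theorem this is a contraction whenever $|s_x|\le1$. Integrating against $F'(a)\,da$ proves (iii).

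\textit{Finite-dimensional convergence.} Let $x=u\alpha^{2/3}+O(1)$ with $u$ bounded, and define
\begin{equation}
c_x=\sum_{k\le N+x}\frac1{t_k}+\sum_{k\le N-x}\frac1{t_k},\qquad
E_x(z)=e^{-c_xz}\,\frac{\prod_{k\le N+x}(1+z/t_k)}{\prod_{k\le N-x}(1-z/t_k)} .
\end{equation}
All these $t_k$ exceed $\alpha/2$. By \cite[Eqs.~(1.8)--(1.11)]{J08}, the variables $\tilde G(N+x,N-x)-c_x$ are the top particles of a determinantal process with kernel
\begin{equation}
\frac1{(2\pi i)^2}\iint\frac{e^{-hz-h'w}E_x(z)E_{-x'}(w)}{z+w}\,dz\,dw-\mathbf 1_{x<x'}\,\varphi_{x,x'}(h'-h).
\end{equation}
Both contours consist of the rays of argument $\pm\pi/4$. The function $\varphi_{x,x'}$ is the density of a sum of $2(x'-x)$ centered exponentials, half of each sign, with rates $\alpha+O(\alpha^{2/3})$.

For each $b$, choose $N\ge\alpha^2$ so far along the subsequence that the rescaled finite-$N$ law at the chosen points is within $1/b$ of its limit. Taylor expansion gives
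\begin{equation}
E_x(\alpha^{2/3}\zeta)\to e^{\zeta^3/3-u\zeta^2},\qquad \alpha^{2/3}(c_x-c_0)\to u^2 .
\end{equation}
Also, $c_0$ differs from our centering $\sum_m2/m$ by $O(1/b)$.

On the rays, the real part of $\log\frac{1+z}{1-z}-2z$ has radial derivative $-\sqrt2|z|^2(1+|z|^2)/(1+|z|^4)$. It is therefore at most $-c\min(|z|^3,|z|)$. Pair the factors of $E_x$ with $k\le N-|x|$. At least $\alpha$ of these pairs have $t_k\le3\alpha$. Each of the $2|x|$ unpaired factors has log-modulus at most $C\min(|z/\alpha|^2,|z/\alpha|)$. Thus
\begin{equation}
\log|E_x(\alpha^{2/3}\zeta)|\le-c\min(|\zeta|^3,\alpha^{2/3}|\zeta|)+C\min(|\zeta|^2,\alpha^{1/3}|\zeta|).
\end{equation}

Set $h=\alpha^{-2/3}(q-u^2)$, and likewise for $h'$. Deform the contours to pass to the right of the origin along $|\zeta|=1$. The rescaled double integral then converges, and it is bounded by $Ce^{-c(q+q')}$ for $q,q'$ bounded below. By Fourier inversion along a shifted line, the rescaled $\varphi$ converges to a Gaussian density and is bounded by $Ce^{-|q-q'|}$. The limit is the extended Airy kernel up to conjugation \cite[Eqs.~(2.16)--(2.18)]{J08}. Conjugate the $j$th line by $e^{c'jq}$ with $c'$ small. Every entry is then exponentially bounded in $q+q'$, so the Fredholm series converge by Hadamard's inequality. This proves that $\cA_b\to\cA$ in finite-dimensional distributions.

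\textit{Moments and tightness.} We bound one increment by a crossing argument, as in Ref.~\cite{CP}. Add weights of rate $t_k$ at $(k,0)$ and $(0,k)$, and let $G^0$ be the passage time from $(0,0)$. By the Burke property, $G^0(N+1,N)-G^0(N,N)$ is exponential of rate $\alpha-1$.

By symmetry, the maximizing path for $G^0(N,N)$ starts horizontally with probability $\half$. In that case it meets the maximizing path for $\tilde G(N+1,N)$. Exchanging their final parts gives
\begin{equation}
0\le\tilde G(N+1,N)-\tilde G(N,N)\le G^0(N+1,N)-G^0(N,N).
\end{equation}
The middle term is thus at most $2/(\alpha-1)$ with probability at least $\half-e^{-2}>\frac13$. Being log-concave, it has an exponential tail on the scale $1/b$. In the limit, $H(1)-H(0)$ is $b$ times a difference of two such increments. So $\E[H(1)-H(0)]^2\le C$.

Since $I-T^k\le k(I-T)$,
\begin{equation}
\E[H(k)-H(0)]^2=2\langle H(0),(I-T^k)H(0)\rangle\le Ck .
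\end{equation}
Moments of log-concave variables are comparable \cite{Borell}, so $\E|H(k)-H(0)|^p\le C_pk^{p/2}$. The variables $\cA_b(0)$ are log-concave and tight, so their moments are bounded too. Kolmogorov's criterion completes (ii).
\end{proof}

\subsection{Layer-by-layer comparison}\label{sec:compare}

Fix $K$. Let $\mathcal G_L$ consist of the profiles on layer $L$ that are supported on at most $K$ arcs within $KL^{2/3}$ cells of a root, and that equal an integer of modulus at most $KL^{1/3}$ on each arc. There are polynomially many. For a test function $F$, taken from a fixed countable family, put
\begin{equation}
U(a,d;g)=\E F\Big(\max_y\,[2a\cA(\theta^2y/d)+\theta g(y)]\Big).
\end{equation}

\begin{proposition}\label{prop:main}
Let $M$ be given by Eq.~(\ref{eq:dual}) with $g_L=g$. Then $\E F(\theta M)-U(1,1;g)\to0$ as $L\to\infty$, uniformly in $g\in\mathcal G_L$.
\end{proposition}

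The mechanism is as follows. One layer of growth maps the reference family into itself, up to a change of the height scale. The defects stretch the interface by a factor of about $1+1/r$. These effects combine to turn $H_b$ into $H_{b+2}$, to first order, precisely when $b=2r$.

\begin{proof}
Fix small rationals $0<\delta\le\varepsilon$, and put $\ell=\lceil\varepsilon L\rceil$ and $W=L^{3/4}$. For $\ell\le r\le L$, define $\gamma_r$ like $g_r$, but using only paths that stay in $|y|\le W$. Then $\gamma_r\le g_r$, and each layer has at most one defect in $|x|\le W+1$.

Let $w$ be a smooth probability density supported in $(0,\delta)$. For a deterministic profile $\gamma$, define
\begin{equation}
\Phi_b(\gamma,c)=\E F\big(\theta\max(cH_b+\gamma)\big),\qquad
w_r(b)=\frac1Lw\Big(\frac{b-2r}L\Big),\qquad
\Lambda_r(\gamma)=\sum_bw_r(b)\Phi_b(\gamma,1).
\end{equation}
Write $z=(b-2r)/L$ and $\kappa=b/(2L)=r/L+z/2$. We shall show that $\E\Lambda_r(\gamma_r)$ is nearly independent of $r$.

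\textit{Step 1: one layer.} By Eq.~(\ref{eq:rec}), averaging $\Phi_b(\hat\gamma_r,1-1/b)$ over the weights of layer $r$ gives $\Phi_{b-1}(\gamma_r,1)$. Therefore
\begin{equation}\label{eq:step}
\E\Lambda_{r-1}(\gamma_{r-1})-\E\Lambda_r(\gamma_r)=\sum_{\text{defects }x}\E a_r(x)+\E T_r+O(L^{-2}),
\end{equation}
where the sum is over $|x|\le W+1$ and
\begin{align}
a_r(x)&=\Lambda_{r-1}(D_x\hat\gamma_r)-\Lambda_{r-1}(\hat\gamma_r),\\
T_r&=\sum_b\big[w_{r-1}(b)\Phi_b(\hat\gamma_r,1)-w_r(b-1)\Phi_b(\hat\gamma_r,1-1/b)\big].
\end{align}
The error term comes from discarding the few sites with $|y|>W$. There $\theta g_{r-1}\le X(g_{r-1})-L^{1/12}$. By Lemma~\ref{lem:decay} and Proposition~\ref{prop:ref}(ii), these sites affect $F$ with probability $O(L^{-2})$.

\textit{Step 2: continuum limit.} In Steps 2--4, assume $X(\hat\gamma_r)\le X_0$. All $o(1)$ terms are uniform in such profiles and in $r$. Merge $\hat\gamma_r$ independently at each $x$ with probability $s$, and call the result $\hat\gamma_r^{\,s}$. Averaging over these merges, we have for $\half\le c\le\frac32$ and $0\le s\le\half$
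\begin{equation}\label{eq:limit}
\E\Phi_b(\hat\gamma_r^{\,s},c)=U\big(c\kappa^{1/3},\kappa^{2/3}/(1-s);\hat\gamma_r\big)+o(1).
\end{equation}
Indeed, $\theta\hat\gamma_r(y)\le X_0-\theta^2|y|$, while $\cA_b$ grows sublinearly by stationarity and the moment bounds. Since $F$ vanishes near $-\infty$, the region $|y|>QL^{2/3}$ is negligible for large $Q$. On the remaining region, couple $\cA_b$ to $\cA$ so that they converge uniformly. The merged labels there equal $(1-s)y+o(L^{2/3})$ by the law of large numbers. This proves Eq.~(\ref{eq:limit}).

For a fixed finitely supported profile, the same argument expresses $s\mapsto1-U(a,d/(1-s))$ as a limit of the polynomials in Proposition~\ref{prop:ref}(iii). By Vitali's theorem it extends analytically to the unit disk, with modulus at most one. Thus $U$ is smooth in $d$, with
\begin{equation}
|d\partial_dU|\le1,\qquad|(d\partial_d)^2U|\le C .
\end{equation}
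We also use the following consequence of Montel's theorem.
\begin{quote}
$(*)$ If two sequences of analytic functions are bounded by one on the unit disk and their difference tends to zero on $[0,\half]$, then the difference of their derivatives at $0$ tends to zero.
\end{quote}
Let $\cD$ denote $d\partial_dU$ at $(a,d)=(\kappa^{1/3},\kappa^{2/3})$ for the profile $\hat\gamma_r$, and put $\cD_r=\int w(z)\cD\,dz$. Then $|\cD_r|\le1$.

\textit{Step 3: the defects.} The derivative of $\E\Phi_b(\hat\gamma_r^{\,s},1)$ at $s=0$ is $\sum_x[\Phi_b(D_x\hat\gamma_r,1)-\Phi_b(\hat\gamma_r,1)]$. Hence Eq.~(\ref{eq:limit}) and $(*)$ give
\begin{equation}\label{eq:dil}
\sum_xa_r(x)=\cD_r+o(1).
\end{equation}
Two further bounds hold with no assumption on $X$. First, give the $s_x$ suitable phases in Proposition~\ref{prop:ref}(iii) and apply Cauchy's estimate. This yields $\sum_x|a_r(x)|\le2$. Second, a merge moves part of the profile by one site, so
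\begin{equation}
|a_r(x)|\le C\theta\,\sup_b\E\max_{|y|\le W+2}|H_b(y+1)-H_b(y)|\le CL^{-1/4}.
\end{equation}
Apply Lemma~\ref{lem:conc} to $\E a_r(x)$ with $s=L^{1/8}$. After summing over $r$, it allows us to replace the sum over defects in Eq.~(\ref{eq:step}) by $p_r\sum_x\E a_r(x)$, with total error $o(1)$.

\textit{Step 4: the growth step.} For $|\tau|\le\varepsilon$, put $\psi_L(\tau)=\sum_bw_r(b-1)\Phi_b(\hat\gamma_r,1-\tau/2\kappa)$. We have $w_{r-1}(b)-w_r(b-1)=3L^{-2}w'(z)+O(L^{-3})$. Therefore
\begin{equation}\label{eq:T}
LT_r=3\int w'(z)U\,dz+L[\psi_L(0)-\psi_L(1/L)]+o(1),
\end{equation}
where $U$ is evaluated at $(\kappa^{1/3},\kappa^{2/3})$. By Eq.~(\ref{eq:limit}), $\psi_L=\psi+o(1)$ uniformly, with
\begin{equation}
\psi(\tau)=\int w(z)\,U\big((1-\tau/2\kappa)\kappa^{1/3},\kappa^{2/3}\big)\,dz .
\end{equation}
Change variables to $\kappa'=\kappa(1-\tau/2\kappa)^3$, so that $\kappa=\kappa'+3\tau/2+O(\tau^2)$. The first argument of $U$ becomes $\kappa'^{1/3}$. Now $\tau$ appears only in $w$, in the Jacobian and in the second argument of $U$. Hence $\psi''$ is bounded near zero by a constant depending only on $\varepsilon$ and $w$, and
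\begin{equation}\label{eq:psi}
\psi'(0)=\int\big[3w'(z)U+w(z)\cD/\kappa\big]\,dz .
\end{equation}

To pass from $\psi_L$ to its difference quotient we use convexity. The function $f(c)=\theta\max(cH_b+\hat\gamma_r)$ is convex, with slope $\theta H_b(y^*)$ at a maximizer $y^*$. Put $X=X(\hat\gamma_r)$ and $\Xi_0=\sup_y[\theta|H_b(y)|-\theta^2|y|/3]_+$. The moments of $\Xi_0$ are bounded.

Suppose $f(c)$ lies in the support of $F'$. Then
\begin{equation}
-C\le f(c)\le\tfrac32\Xi_0+X-\half\theta^2|y^*|,
\end{equation}
and so $|f'(c)|\le C(1+X_++\Xi_0)$. Since $F'\ge0$, we have $(F\circ f)''\ge F''(f)f'^2$ as distributions. Thus $\psi_L$ has Lipschitz constant $C(1+X_+)$, and $\psi_L(\tau)+C(1+X_+)^2\tau^2$ is convex.

A convex function uniformly close to one with bounded second derivative has nearly the same slopes at interior points. Hence $L[\psi_L(0)-\psi_L(1/L)]=-\psi'(0)+o(1)$. Equations (\ref{eq:T}) and (\ref{eq:psi}) now give
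\begin{equation}\label{eq:Tfinal}
T_r=-\int\frac{w(z)\cD}{L\kappa}\,dz+o(1/L)=-\frac{\cD_r}{r}+O\Big(\frac{\delta L}{r^2}\Big)+o(1/L).
\end{equation}
The constant in the $O$ term is absolute.

\textit{Step 5: summation.} For all profiles, $L|T_r|\le C(1+X_+)$ and $\sum_x|a_r(x)|\le2$. By Lemma~\ref{lem:decay}, Eqs.~(\ref{eq:dil}) and (\ref{eq:Tfinal}) therefore hold in expectation without the restriction $X\le X_0$. Summing Eq.~(\ref{eq:step}) gives
\begin{equation}\label{eq:sum}
\E\Lambda_\ell(\gamma_\ell)-\Lambda_L(g)=\sum_{r=\ell+1}^L\Big(p_r-\frac1r\Big)\E\cD_r+O(\delta/\varepsilon)+o(1).
\end{equation}
Now $p_r=\log(N_r/N_{r-1})+O(r^{-2})$ and $N_r/r=2\pi+O(1/r)$. The partial sums of $p_r-1/r$ starting from $\ell$ are thus $O(1/\ell)$.

Away from the edge of the window, each value of $\hat\gamma_r$ is matched by a value of $\hat\gamma_{r-1}$ at most two sites away, and conversely. The matching value is smaller by at most $2+\max\omega$, where the maximum is over layer $r-1$. This is $O(\log L)$ in probability. By the continuity of $\cA$, the two profiles give the same $U$ up to $o(1)$. By $(*)$, $\E|\cD_r-\cD_{r-1}|\to0$ uniformly in $r$. Summation by parts shows that the sum in Eq.~(\ref{eq:sum}) is $o(1)$.

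\textit{Step 6: the inner layers.} Consider a path that leaves the window at layer $k\ge\ell$. Its contribution to $\theta M$ is at most $X(g_k)-L^{1/12}+\theta\max(G-2k)$, where the maximum is over layer $k$. By Lemmas~\ref{lem:decay} and \ref{lem:core} and a union bound, with probability tending to one all such contributions are below $-L^{1/12}/2$. On that event, $F(\theta M)=F(\theta\max(h+\gamma_\ell))$ with $h=G-2\ell$ on layer $\ell$.

Let $h$ be either this profile or $H_b$ with $2\ell\le b\le3\ell$. In both cases $h$ is independent of $\gamma_\ell$, and $\E|h(y)|\le C\ell^{1/3}$. The maximum of $h_+/\ell^{1/3}$ over any arc of $\lceil\ell^{2/3}\rceil$ cells has a bounded fifth moment. Let $m=\theta\max\gamma_\ell$ be attained at $y^*$. Then
\begin{equation}
m-\theta|h(y^*)|\le\theta\max(h+\gamma_\ell)\le(1-\varepsilon^{1/3})m+\varepsilon^{1/3}X(\gamma_\ell)+\Xi ,
\end{equation}
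where $\Xi=\theta\sup_y[h(y)-\varepsilon^{1/3}\theta|y|]_+$. Summing over arcs gives $\E\Xi^4\le C\varepsilon^{4/3}\varepsilon^{-2/3}$. Lemma~\ref{lem:decay} gives $\E X(\gamma_\ell)_+\le C\log(1/\varepsilon)$. As $F'$ has compact support, it follows that
\begin{equation}\label{eq:tube}
\E|F(\theta M)-F(m)|+|\E\Lambda_\ell(\gamma_\ell)-\E F(m)|\le C\varepsilon^{1/6}+o(1),
\end{equation}
where $C$ depends only on $K$ and $F$.

Combining this with Eq.~(\ref{eq:sum}),
\begin{equation}
|\E F(\theta M)-\Lambda_L(g)|\le C\varepsilon^{1/6}+C\delta/\varepsilon+o(1).
\end{equation}
By Eq.~(\ref{eq:limit}), $\Lambda_L(g)-U(1,1;g)$ tends to zero uniformly as $L\to\infty$ and then $\delta\to0$. Finally let $\varepsilon\to0$.
\end{proof}

\subsection{From occupation times to radii}\label{sec:radii}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let the test functions approximate step functions in Proposition~\ref{prop:main}. For cells of layer $L$ with labels $y_j=(u_j+o(1))L^{2/3}$, we obtain jointly
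\begin{equation}\label{eq:Glimit}
\frac{G(y_j)-2L}{2L^{1/3}}\to\cA(u_j).
\end{equation}
The maximum of $G$ over an arc of $o(L^{2/3})$ cells also has the limit law $F_2$ in this scaling. Since it dominates $G$ on that arc, it differs from the value at any given cell of the arc by $o(L^{1/3})$ in probability.

(a) Put $r_j=\lceil t/2-x_j(t/2)^{1/3}\rceil$. Let $v_j$ be the cell of layer $r_j$ on the ray $\phi_j'=\phi+u_j(t/2)^{-1/3}$. The event $\chi_t(\phi_j')\le x_j$ is the same as $G(v_j)\le t$, that is,
\begin{equation}\label{eq:event}
G(v_j)-2r_j\le2x_j(t/2)^{1/3}+O(1).
\end{equation}
Let $L=\min_jr_j$. The ancestors of $v_j$ in layer $L$ form an arc of $O(L^{1/3})$ cells. This arc contains the cell $y_j$ on the same ray, and $y_j=(u_j+o(1))L^{2/3}$.

Let $m_j$ be the maximum, on layer $L$, of the backward profile started from $v_j$ with value zero. It is independent of $G$ on layer $L$, as is the cell where it is attained. Equation (\ref{eq:dual}) and the remark on arcs give
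\begin{equation}
G(v_j)-2r_j=G(y_j)-2L+m_j+o(L^{1/3})
\end{equation}
in probability. After division by $2L^{1/3}$, both $G(v_j)-2r_j$ and $G(y_j)-2L$ converge in law to $F_2$. By independence, the characteristic function of $m_j/L^{1/3}$ tends to one near the origin. So $m_j=o(L^{1/3})$ in probability. Equations (\ref{eq:Glimit}) and (\ref{eq:event}) now prove (a).

(b) Use a common layer $L$, with one root for each direction. By Eq.~(\ref{eq:tube}), $F(\theta M)$ is approximated in mean by a function of the weights in the tube $|y|\le W$, $\ell<r\le L$. It suffices to show that the tubes are disjoint.

From layer $r$ to layer $r-1$, the axis turns by an angle uniform in $(0,2\pi/N_{r-1})$. These angles are independent and alternate in direction. By Hoeffding's inequality and the Borel-Cantelli lemma, on almost every network and for large $L$, every axis stays within angle $L^{-1/4}$ of its root for $r\ge\ell$. Each tube has angular width $O(L^{-1/4})$, so tubes in distinct directions are disjoint.

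(c) By (a), (b) and dominated convergence, the first two moments of the fraction tend to $F_2(x)$ and $F_2(x)^2$.
\end{proof}

In Ref.~\cite{Alves}, each attempt advances time by $1/N_p$, where $N_p$ is the number of peripheral cells. Our clock advances by an exponential variable with that mean. The difference between the clocks is a martingale whose variance up to time $t$ is $\E\int_0^tds/N_p(s)+O(1)$. Every ray meets a peripheral cell, so $N_p\ge N_r$ whenever layer $r$ is full. By Lemma~\ref{lem:core}, layer $\lfloor s/3\rfloor$ is full at time $s$ except with probability $O(1/s)$. The variance is therefore $O(\log t)$. Since $R_t$ is monotone in $t$, Theorem~\ref{thm:main} holds for either clock.

\subsection{The etching model}

This subsection is not rigorous, and nothing above depends on it. We read the etching rule of Ref.~\cite{Alves} as filling a peripheral cell together with all its empty ancestors.

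Away from defects, the interface is a path with steps $\pm1$, one step per half cell. Each step borders one peripheral cell, and the two steps of a valley share theirs. The generator is thus that of a pushing exclusion process, plus its particle-hole mirror image, minus that of the totally asymmetric exclusion process, which removes the double counting of valleys. Each of the three preserves the measure with independent steps.

Let $q$ be the probability of an up step. The mean number of cells added from an up step is $1/(1-q)$, and from a down step it is $1/q$. Each cell raises one column by two layers. At slope $\sigma=2q-1$ the stationary velocity is
\begin{equation}
v(\sigma)=2\Big[\frac q{1-q}+\frac{1-q}q-q(1-q)\Big]=\frac72+\frac{17}2\sigma^2+O(\sigma^4).
\end{equation}
The steps have unit variance at $\sigma=0$, so KPZ scaling theory \cite{KMH} predicts $v_\infty=7/2$ and $\Gamma=|v''(0)|/2=17/2$. This assumes that defects leave both constants unchanged, as Theorem~\ref{thm:main} shows they do for the RSOS rule. The predictions are consistent with the measurements in Table~\ref{tab}.

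\section{Conclusions}\label{sec:concl}

We have proved that the radial RSOS model belongs to the circular KPZ subclass on almost every realization of its network, with $v_\infty=\Gamma=1/2$. The proof gives the Airy$_2$ process and the independence of distinct directions. It also shows that a single large cluster displays the whole Tracy-Widom distribution. The dislocations matter only through the average stretching they cause, and this stretching selects the GUE law.

Several observations of Ref.~\cite{Alves} remain unproved. Our limits are in distribution, so they do not by themselves give convergence of the cumulants or of the covariance. The method gives no rate of convergence and does not address the finite-time shift. The fluctuation limit of the etching model is open, because its occupation times do not obey a layer-by-layer recursion. Correlations between different times would require a reference interface with general initial data, for which we lack reflection positivity.

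\end{document}
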